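\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\rev}{\mathrm{rev}}
\DeclareMathOperator{\FPdim}{FPdim}
\renewcommand{\Vec}{\operatorname{\mathsf{Vec}}}
\DeclareMathOperator{\Ind}{\mathsf{Ind}}
\DeclareMathOperator{\Rep}{\mathsf{Rep}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Alt}{\mathsf{Alt}}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\O}{\mathcal{O}}
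\newcommand{\be}{\mathbf{1}}
\newcommand{\bt}{\boxtimes}
\newcommand{\ot}{\otimes}

\begin{document}
\title[A direct classification of braidings]
{A direct proof of the classification of braidings on fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give direct proofs of Nikshych's parameterization of braidings on a fusion category
by subcategories of its center, and of its explicit forms for non-degenerate categories
and for duals of $\Vec_G$. In the non-degenerate case the classifying data are read off from a
factorization $X\cong X_+\ot X_-$ of simple objects. In the group-theoretical case
they are found by restricting one induced representation to a subgroup.
\end{abstract}

\maketitle
\baselineskip=18pt


\section{Introduction}

We fix an algebraically closed ground field $k$ of characteristic $0$.

A braiding on a fusion category $\C$ lifts every object of $\C$ to the center $\Z(\C)$.
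Nikshych \cite{Ni} proved that the subcategories of $\Z(\C)$ obtained in this way are precisely the
fusion subcategories of dimension $\FPdim(\C)$ transversal to the canonical Lagrangian algebra.
He made this classification explicit when $\C$ has a non-degenerate braiding and when $\C$ is
dual to $\Vec_G$. His criterion was later extended to crossed braidings \cite[Theorem 7.3]{JMPP}
and turned into an algorithm \cite{PR}.

In this note we prove the criterion and both of its explicit forms, in their original generality
and with fewer tools. The proofs compare with those of \cite{Ni} as follows.

\begin{enumerate}
\item The criterion is proved in \cite{Ni} by identifying $\C$ with the category of modules
over the Lagrangian algebra $A$, and the forgetful functor with the free module functor.
We use only the adjunction that defines the object $A$. The saving here is small:
the original argument is already short, and we keep its outline.

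\item The non-degenerate case is deduced in \cite{Ni} from a categorical Goursat lemma,
which rests on the universal grading \cite{GN}, and from a formula for the dimension of the join of two
subcategories \cite[Lemma 3.38]{DGNO}. We need none of these, and we compute no dimensions.
A braiding factors each simple object as $X_+\ot X_-$, and the two gradings
that classify the braiding turn out to be the maps $X\mapsto X_-$ and $X\mapsto X_+$.

\item The group-theoretical case is deduced in \cite{Ni} from Davydov's computation of Lagrangian
algebras in $\Z(\Vec_G)$ \cite{Da} and from the list of fusion subcategories of $\Z(\Vec_G)$.
That list was obtained in \cite{NNW} using the $S$-matrix and the double centralizer theorem,
and again in \cite{GJ} from a general theory of subcategories of equivariantizations.
We recover it by linear algebra. A single induced representation then gives the dimension
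of a subcategory and decides its transversality. Neither the Lagrangian algebra nor the
simple objects of the center have to be computed.
\end{enumerate}

No result of \cite{Ni} is assumed. Apart from basic facts about fusion categories and finite groups, we quote
only two standard descriptions of the center, \eqref{factorizable} and \eqref{Morita}.
Both are also used in \cite{Ni}.

Section~\ref{sect 2} fixes conventions. The criterion (Theorem~\ref{main}) is proved in
Section~\ref{sect 3}. Section~\ref{sect 4} treats non-degenerate categories (Theorem~\ref{nondeg}) and
Section~\ref{sect 5} treats duals of $\Vec_G$ (Theorem~\ref{GT}). The last two sections are independent of each other.


\section{Preliminaries}
\label{sect 2}

\subsection{Fusion categories}

Our terminology is that of \cite{EGNO}, and we suppress associativity constraints.
Fusion subcategories are full and closed under isomorphisms. We write $\O(\C)$ for the set of
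simple objects of $\C$ up to isomorphism, so that $\FPdim(\C)=\sum_{X\in\O(\C)}\FPdim(X)^2$.
A fusion category is {\em pointed} if its simple objects are invertible.
We will use two elementary facts.

\begin{enumerate}
\item[(F1)] The essential image of a fully faithful tensor functor $\D\to\C$ is a fusion subcategory,
and it equals $\C$ if and only if $\FPdim(\D)=\FPdim(\C)$. Indeed, such a functor embeds $\O(\D)$
in $\O(\C)$, and tensor functors preserve Frobenius-Perron dimensions of objects
\cite[Proposition 4.5.7]{EGNO}.
\item[(F2)] Let $U,\,V$ be non-zero objects. If a fusion subcategory contains $U\ot V$ and one of the
two factors, then it contains the other. Indeed, $V\subset U^*\ot U\ot V$ and $U\subset U\ot V\ot V^*$.
\end{enumerate}

\subsection{Half-braidings and braidings}

An object of the fusion category $\Z(\C)$ is a pair $(X,\gamma)$, where $X\in\C$ and $\gamma$ is a {\em half-braiding},
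i.e., a natural isomorphism $\gamma_Y: X\ot Y\to Y\ot X$ with
$\gamma_{Y\ot Z}=(\id_Y\ot\gamma_Z)(\gamma_Y\ot\id_Z)$. Morphisms are the morphisms of $\C$ that commute with
half-braidings. The product $(X,\gamma)\ot(X',\gamma')$ is $X\ot X'$ with the half-braiding
$(\gamma_Y\ot\id_{X'})(\id_X\ot\gamma'_Y)$. The forgetful functor $F:\Z(\C)\to\C$ is a faithful tensor functor.

By definition, a braiding $c$ on $\C$ is a choice of a half-braiding $c_{X,-}$ on every object $X$,
such that the objects $X^c:=(X,\,c_{X,-})$ satisfy the following conditions:
\begin{enumerate}
\item[(B1)] every morphism $X\to Y$ in $\C$ is a morphism $X^c\to Y^c$,
\item[(B2)] $(X\ot Y)^c=X^c\ot Y^c$.
\end{enumerate}
Here (B1) is naturality in the first argument and (B2) is the second hexagon axiom.


\section{Transversal subcategories of the center}
\label{sect 3}

Let $\C$ be a fusion category, let $I$ be the right adjoint of $F$, and let $A=I(\be)$ be the canonical
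Lagrangian algebra. All we need to know about $A$ is that
\begin{equation}
\label{adjunction}
\Hom_{\Z(\C)}(Z,\,A)\cong\Hom_\C(F(Z),\,\be),\qquad Z\in\Z(\C).
\end{equation}

\begin{definition}
A fusion subcategory $\cS\subset\Z(\C)$ is {\em transversal} to $A$ if $\Hom_{\Z(\C)}(Z,\,A)$ and
$\Hom_{\Z(\C)}(Z,\,\be)$ have the same dimension for every $Z\in\cS$.
\end{definition}

By \eqref{adjunction}, transversality amounts to
\begin{equation}
\label{test}
\Hom_\C(F(Z),\,\be)=0\qquad\text{for all } Z\in\O(\cS),\ Z\neq\be.
\end{equation}
For a braiding $c$ on $\C$ let $\cS_c\subset\Z(\C)$ be the full subcategory with objects $X^c$, $X\in\C$.

\begin{theorem}[{\cite[Theorem 3.2]{Ni}}]
\label{main}
The following conditions on a fusion subcategory $\cS\subset\Z(\C)$ are equivalent:
\begin{enumerate}
\item[(a)] $\cS$ is transversal to $A$ and $\FPdim(\cS)=\FPdim(\C)$,
\item[(b)] $F|_\cS:\cS\to\C$ is an equivalence.
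\end{enumerate}
The map $c\mapsto\cS_c$ is a bijection from the set of braidings on $\C$ onto the set of such subcategories.
\end{theorem}
\begin{proof}
For $X,\,Y\in\cS$ duality and \eqref{adjunction} give
\begin{align*}
\Hom_\cS(X,\,Y)&\cong\Hom_{\Z(\C)}(Y^*\ot X,\,\be),\\
\Hom_\C(F(X),\,F(Y))&\cong\Hom_{\Z(\C)}(Y^*\ot X,\,A).
\end{align*}
Hence, the faithful functor $F|_\cS$ is full if and only if $\cS$ is transversal to $A$
(for ``only if'' take $Y=\be$). By (F1), conditions (a) and (b) are equivalent.

Assume (b). Then each $X\in\C$ has exactly one half-braiding $c_{X,-}$ that makes it an object of $\cS$.
It exists because $F|_\cS$ is essentially surjective and $\cS$ is closed under isomorphisms.
It is unique because, by fullness, $\id_X$ is a morphism between any two such objects.
Fullness gives (B1) and uniqueness gives (B2). So $\cS=\cS_c$ for exactly one braiding $c$.

Conversely, let $c$ be a braiding. By (B1) and (B2), $X\mapsto X^c$ is a fully faithful tensor functor,
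and by (B1) its image $\cS_c$ is closed under isomorphisms. Since $F(X^c)=X$, we see that
$\cS_c$ is a fusion subcategory satisfying (b).
\end{proof}

\begin{remark}
The first paragraph of the proof is the standard test of full faithfulness of a tensor functor by the value of its
adjoint at $\be$. We claim no novelty for it.
\end{remark}


\section{Non-degenerate fusion categories}
\label{sect 4}

\subsection{Subcategory data}

Let $\B$ be a fusion category with a non-degenerate braiding, and let $\B^\rev$ be the same fusion category
with the reverse braiding. By \cite{Mu} and \cite[Proposition 3.7]{DGNO} there is a tensor equivalence
\begin{equation}
\label{factorizable}
\Z(\B)\cong\B\bt\B^\rev,\qquad\text{under which}\quad F(X\bt Y)=X\ot Y.
\end{equation}
Thus, the simple objects of $\Z(\B)$ are the $X\bt Y$ with $(X,\,Y)\in\O(\B)\times\O(\B)$.
In this section we compute in Grothendieck rings, which are commutative, and write $XY$ for $X\ot Y$.

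A {\em grading} of a fusion category $\E$ by a group $G$ is a map $\deg_\E:\O(\E)\to G$ such that
$\deg_\E(Z)=\deg_\E(X)\deg_\E(Y)$ whenever $Z$ occurs in $XY$. It is {\em faithful} if it is onto.
Following \cite{Ni}, a {\em subcategory datum} $(\E,\,\F,\,G)$ is a pair of fusion subcategories
$\E,\,\F\subset\B$ faithfully graded by one group $G$. Two data are identified if they differ by an isomorphism
of grading groups. A datum determines the fusion subcategory $\E\bt_G\F\subset\B\bt\B^\rev$ with simple objects
\[
X\bt Y,\qquad X\in\O(\E),\quad Y\in\O(\F),\quad \deg_\E(X)=\deg_\F(Y).
\]

\subsection{Braidings as factorizations}

\begin{theorem}[{\cite[Theorem 4.1]{Ni}}]
\label{nondeg}
The relation $\cS_c=\E\bt_G\F$ is a bijection between braidings $c$ on $\B$ and subcategory data
$(\E,\,\F,\,G)$ with the following properties: $\E$ and $\F$ generate $\B$, the category $\E\cap\F$ is pointed, and
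\[
h:\O(\E\cap\F)\to G: P\mapsto\deg_\E(P)\deg_\F(P)
\]
is an isomorphism.
\end{theorem}
\begin{proof}
Let $\cS\subset\B\bt\B^\rev$ satisfy condition (b) of Theorem~\ref{main}. The inverse of $F|_\cS$ induces an isomorphism
$s$ between the Grothendieck rings of $\B$ and $\cS$ that preserves simple objects. For $X\in\O(\B)$ write
\begin{equation}
\label{factorization}
s(X)=X_+\bt X_-,\qquad\text{so that}\quad X=X_+X_-.
\end{equation}
Let $\E$ consist of direct sums of the objects $X_+$, and $\F$ of direct sums of the objects $X_-$.
These are fusion subcategories because $\cS$ is one, and they generate $\B$ by \eqref{factorization}.

Let $Z\in\O(\E\cap\F)$. Then $Z\bt Y\in\cS$ for some simple $Y$, so $\cS$ contains
$ZZ^*\bt\be\subset(Z\bt Y)(Z\bt Y)^*$. Likewise, it contains $\be\bt ZZ^*$. These two objects have the same image
under $F$, so they are isomorphic. Hence, $ZZ^*$ is a multiple of $\be$, i.e., $Z$ is invertible.
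Thus, $G:=\O(\E\cap\F)$ is a group.

If $X\in\O(\E)$, then $X_-\in\E$ by \eqref{factorization} and (F2), so $X_-\in G$. In the same way $Y_+\in G$
for $Y\in\O(\F)$. Set
\begin{equation}
\label{degrees}
\deg_\E(X):=X_-,\qquad \deg_\F(Y):=Y_+.
\end{equation}
If $X,\,X'\in\O(\E)$ and a simple $Z$ occurs in $XX'$, then $s(Z)$ occurs in $X_+X'_+\bt X_-X'_-$, whence $Z_-=X_-X'_-$.
So $\deg_\E$ is a grading, and similarly so is $\deg_\F$. Since $h(P)=P_-P_+=P$, the map $h$ is the identity.

For $X\in\O(\E)$ and $Y\in\O(\F)$ put $P=Y_+X_-^{-1}\in G$. The category $\cS$ contains
\[
s(X)s(Y)=X_+Y_+\bt X_-Y_-=(X\bt Y)(P\bt P^{-1}).
\]
By (F2), it contains $X\bt Y$ if and only if it contains $P\bt P^{-1}$. As $F(P\bt P^{-1})=\be$, the latter happens
exactly when $P=\be$. Therefore,
\[
X\bt Y\in\cS\iff \deg_\E(X)=\deg_\F(Y).
\]
Each simple object of $\E$ is paired in $\cS$ with one of $\F$ and vice versa, so the two gradings have the same image.
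This image is a subgroup of $G$ containing $h(G)=G$. Hence, the gradings are faithful, and
$(\E,\,\F,\,G)$ is a datum of the required kind with $\cS=\E\bt_G\F$.

Conversely, let $(\E,\,\F,\,G)$ be a datum as in the statement and let $\cS=\E\bt_G\F$. Note that $G$ is abelian.
If $X\bt Y\in\O(\cS)$ and $\be$ occurs in $XY$, then $X=Y^*$ lies in $\E\cap\F$ and $h(X)=1$, so $X=Y=\be$.
Thus, \eqref{test} holds, and $F|_\cS$ is fully faithful by the proof of Theorem~\ref{main}.
For $X\in\O(\E)$ and $Y\in\O(\F)$ put $P=h^{-1}(\deg_\E(X))$ and $Q=h^{-1}(\deg_\F(Y))$. Comparing degrees, we get
\begin{equation}
\label{lifts}
XP^{-1}\bt P\in\cS,\qquad Q\bt Q^{-1}Y\in\cS.
\end{equation}
These objects are mapped by $F$ to $X$ and $Y$. So the essential image of $F|_\cS$ is a fusion subcategory containing
$\E$ and $\F$, and (b) holds.

Finally, apply the first construction to this $\cS$. It returns $\E$ and $\F$, because the given gradings are faithful.
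By \eqref{lifts} it returns the gradings $h^{-1}\circ\deg_\E$ and $h^{-1}\circ\deg_\F$.
So the two constructions are mutually inverse.
\end{proof}

\begin{remark}
The use of $ZZ^*$ to show that $\E\cap\F$ is pointed and the verification of \eqref{test} are as in \cite{Ni}.
It is formula \eqref{degrees} that replaces Goursat's lemma and the dimension count.
The notation $X_\pm$ is borrowed from the analogous factorization in factorizable Hopf algebras \cite{RS}.
\end{remark}

\begin{example}
Let $\B$ be pointed, with the group $\Gamma=\O(\B)$ written additively. Then $X\mapsto X_-$ can be any endomorphism
$\phi$ of $\Gamma$. The corresponding datum has $\O(\E)=(1-\phi)\Gamma$, $\O(\F)=\phi\Gamma$, and
$G=\phi(1-\phi)\Gamma$. Its gradings are the restrictions of $\phi$ and $1-\phi$.
\end{example}


\section{Group-theoretical categories}
\label{sect 5}

Fix a finite group $G$. For a subgroup $K\subset G$, a {\em graded $K$-module} is a finite-dimensional space
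$V=\oplus_{g\in G}\,V_g$ with a linear action of $K$ such that $xV_g=V_{xgx^{-1}}$. Its {\em support} is
$\{g\mid V_g\neq0\}$. We write $\Hom_K$ for degree-preserving $K$-linear maps.
An induced module is graded by placing $x\ot V_g$ in degree $xgx^{-1}$; with this grading induction is still left adjoint to restriction.

The center $\Z(G):=\Z(\Vec_G)$ is the category of graded $G$-modules. In it $\FPdim(V)=\dim V$, and
the objects supported at $1$ form the subcategory $\Rep(G)$.

\subsection{Subcategories of the center of $\Vec_G$}

By a {\em triple} $(L,\,M,\,B)$ we mean two normal subgroups $L,\,M\subset G$ that commute elementwise, together with a
bicharacter $B:L\times M\to k^\times$ invariant under conjugation by $G$. Let $\cS(L,M,B)\subset\Z(G)$ consist of all
$V$ with support in $L$ such that $m\in M$ acts on $V_l$ by the scalar $B(l,m)$. These conditions are preserved
by sums, subobjects, duals, and tensor products, so this is a fusion subcategory.

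Let $W=\oplus_{l\in L}\,ke_l$ be the graded $M$-module in which $e_l$ has degree $l$ and $me_l=B(l,m)e_l$. Put
\begin{equation}
\label{T}
T:=\Ind_M^G W=\bigoplus_{t\in G/M}\,t\ot W.
\end{equation}
Since $B$ is invariant, $t\ot e_l\mapsto e_{tlt^{-1}}$ is an isomorphism $t\ot W\cong W$ of graded $M$-modules.
In particular, $T\in\cS(L,M,B)$. For any $V\in\cS(L,M,B)$ we have $\Hom_G(T,\,V)\cong\Hom_M(W,\,V)\cong V$. Hence,
\begin{equation}
\label{regular}
T\cong\bigoplus_{V\in\O(\cS(L,M,B))}V^{\oplus\dim V},\qquad \FPdim(\cS(L,M,B))=\dim T=|L|\,[G:M].
\end{equation}

\begin{lemma}[{\cite[Theorem 1.1]{NNW}}]
\label{triples}
Every fusion subcategory $\cS\subset\Z(G)$ equals $\cS(L,M,B)$ for a unique triple.
\end{lemma}
\begin{proof}
For $V,\,U\in\Z(G)$ let $[V,U]\in\Rep(G)$ be the space of degree-preserving linear maps $V\to U$, with $G$ acting by conjugation.
This is the subobject $(U\ot V^*)_1$ of $U\ot V^*$.

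Take $V$ to be the sum of all simple objects of $\cS$. Let $L$ be its support and let $M$ be the kernel of the action of $G$ on
$[V,V]\in\cS$. By Burnside's theorem \cite[Theorem 4.3]{Is}, every irreducible representation of a finite group occurs in
a tensor power of any faithful one. So $\Rep(G/M)\subset\cS$.

An element $m\in M$ commutes with all degree-preserving operators on $V$. Therefore, it preserves each $V_l$, $l\in L$, and acts on
it by a scalar $B(l,m)$. In particular, $m$ commutes with $l$, and $B$ is multiplicative in $m$.
Every object of $\cS$ is a summand of a multiple of $V$, so it has support in $L$ and $M$ acts on it by the same scalars.
Applying this to $V\ot V$, we see that $L$ is a subgroup and that $B$ is multiplicative in $l$.
The equality $gV_l=V_{glg^{-1}}$ shows that $L$ is normal and $B$ is invariant.
Thus, $(L,\,M,\,B)$ is a triple and $\cS\subset\cS(L,M,B)$.

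If $U\in\cS(L,M,B)$, then $M$ acts trivially on $[V,U]$, so $[V,U]\in\cS$. The evaluation morphism
$[V,U]\ot V\to U$ is onto, since $V_l\neq0$ for all $l\in L$. Hence, $U\in\cS$.

For uniqueness, note that $\cS(L,M,B)\cap\Rep(G)=\Rep(G/M)$ determines $M$. The object $T$ shows that $L$ is
the union of the supports of objects of $\cS(L,M,B)$, and then the action of $M$ determines $B$.
\end{proof}

\subsection{Braidings on the dual categories}

Let $H\subset G$ be a subgroup and let $\mu$ be a normalized $2$-cocycle on $H$ with values in $k^\times$.
The algebra $R=k_\mu[H]$ in $\Vec_G$ has a basis $u_x$, $x\in H$, where $u_x$ has degree $x$ and $u_xu_y=\mu(x,y)u_{xy}$.
Let $\C$ be the fusion category of $R$-bimodules in $\Vec_G$. This is the dual of $\Vec_G$ with respect to the category
$\M(H,\mu)$ of $R$-modules. (Some authors reverse its tensor product, which does not affect the classification of braidings.)
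By Schauenburg's theorem \cite{Sc} there is a tensor equivalence
\begin{equation}
\label{Morita}
\Z(\C)\cong\Z(G),\qquad\text{under which}\quad F(V)=V\ot R,
\end{equation}
with the bimodule structure $u_x(v\ot r)r'=xv\ot u_xrr'$.

Right $R$-module maps $V\ot R\to R$ have the form $v\ot r\mapsto f(v)r$ with $f:V\to R$ preserving degrees.
Such a map is left $R$-linear if and only if $f(xv)=u_xf(v)u_x^{-1}$ for all $x\in H$. So, regarding $R$ as a graded
$H$-module under conjugation, we have
\begin{equation}
\label{Hom to R}
\Hom_\C(F(V),\,\be)\cong\Hom_H(V,\,R).
\end{equation}
For commuting $l,\,m\in H$ the conjugation is given by
\begin{equation}
\label{Alt}
u_mu_lu_m^{-1}=\Alt(\mu)(l,m)\,u_l,\qquad\text{where}\quad\Alt(\mu)(l,m):=\frac{\mu(m,l)}{\mu(l,m)}.
\end{equation}
Since $H$ acts by algebra automorphisms, $\Alt(\mu)$ is a bicharacter on any pair of elementwise commuting subgroups of $H$.
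We call a bicharacter {\em non-degenerate} if its left and right kernels are both trivial.

\begin{theorem}[{\cite[Theorem 5.2]{Ni}}]
\label{GT}
The relation $\cS_c=\cS(L,M,B)$ is a bijection between braidings $c$ on $\C$ and triples $(L,\,M,\,B)$ such that
\begin{enumerate}
\item[(i)] $LH=MH=G$,
\item[(ii)] the bicharacter $\beta:=B/\Alt(\mu)$ on $(L\cap H)\times(M\cap H)$ is non-degenerate.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{triples}, it suffices to decide when $\cS(L,M,B)$ satisfies condition (a) of Theorem~\ref{main}.
Since $\FPdim(\C)=|G|$, the dimension condition reads $|L|=|M|$ by \eqref{regular}.

Let $N\subset L\cap H$ be the left kernel of $\beta$. The group $H$ permutes the summands of \eqref{T} with $[G:MH]$ orbits,
and all stabilizers equal $M\cap H$. So the restriction of $T$ to $H$ is a sum of $[G:MH]$ copies of $\Ind_{M\cap H}^H W$.
By \eqref{Alt}, the space $\Hom_{M\cap H}(W,\,R)$ has a basis indexed by $l\in N$, namely the maps that send $e_l$ to $u_l$ and
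the other basis vectors to $0$. Together with \eqref{Hom to R} this gives
\begin{equation}
\label{count}
\dim\Hom_\C(F(T),\,\be)=[G:MH]\,|N|.
\end{equation}
By \eqref{regular}, $T$ contains every simple object of $\cS(L,M,B)$ and contains $\be$ once.
Thus, \eqref{test} holds if and only if the number \eqref{count} is $1$, i.e., $MH=G$ and $N=1$.

Assume these two equalities. The characters $\beta(l,-)$ of $M\cap H$ are then distinct, so
\[
|L|=[LH:H]\,|L\cap H|\leq[G:H]\,|L\cap H|\leq[G:H]\,|M\cap H|=|M|.
\]
The first inequality is an equality exactly when $LH=G$. The second is an equality exactly when the right kernel $N'$ of $\beta$ is trivial,
because $\beta$ induces a non-degenerate pairing of $L\cap H$ with $(M\cap H)/N'$, which forces these groups to have the same order.
Hence, (a) is equivalent to (i) and (ii).
\end{proof}

\begin{remark}
The comparison of orders in the last paragraph is taken from \cite{Ni}. Formula \eqref{count} holds for every triple and
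measures the failure of transversality: by \eqref{adjunction} and \eqref{regular}, it gives the dimension of the largest
subobject of $A$ lying in $\cS(L,M,B)$.
\end{remark}


\end{document}
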